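# A short algebraic proof of the Paris–Rabenda classification of Markov traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paris and Rabenda proved that the Markov traces of degree $d$ on the singular Hecke algebras form a space of dimension $d+1$, and gave a basis. We deduce this from the defining relations and Ocneanu's theorem, which is the case $d=0$. The main step applies one identity to move a singular crossing onto a spare pair of strands. No knot theory and no normal form are used. In a separate section, the same identity determines the structure of the singular Hecke algebras.

## 1. Introduction

### The theorem

Let $F=\mathbb C(q,z)$ and $p=q-1$. Let $A$ be the $F$-algebra with generators $\sigma_i,\tau_i$ $(i\ge1)$ and the following relations, in which each of $x,y$ stands for either letter $\sigma$ or $\tau$:

$$x_iy_j=y_jx_i\qquad(|i-j|\ne1),\tag{R1}$$

$$x_i\,\sigma_j\sigma_i=\sigma_j\sigma_i\,x_j\qquad(|i-j|=1),\tag{R2}$$

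$$\sigma_i^2=p\sigma_i+q.\tag{R3}$$

By (R3), $\sigma_i$ is invertible. We put
$$\bar\sigma_i=\sigma_i-p=q\sigma_i^{-1}.$$
Grade $A$ by $\deg\sigma_i=0$ and $\deg\tau_i=1$. Its degree-zero part is the ordinary Hecke algebra $H$.

Using only the indices $i<n$ gives the singular Hecke algebra $A_n=F\otimes_{\mathbb C(q)}\mathcal H(SB_n)$ of [PR], with degree-zero part $H_n$. In particular $A_0=A_1=F$. The algebra $A$ is the direct limit along the natural maps $\iota_n:A_n\to A_{n+1}$. We denote an element of $A_n$ and its image in $A$ by the same symbol; injectivity is not assumed.

A *Markov trace of degree $d$* is a linear form $T:A\to F$, zero outside degree $d$, such that

$$T(ab)=T(ba)\qquad(a,b\in A),\tag{M1}$$

$$T(a\sigma_n)=z\,T(a)\qquad(a\in A_n,\ n\ge1).\tag{M2}$$

This is the definition of [PR], since a form on the direct limit is the same as a compatible family of forms on the $A_n$. Let $\mathrm{TR}_d$ be the space of these traces. The proof of the main theorem quotes only the following classical result.

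**Ocneanu's theorem** [J, §5]. *The space $\mathrm{TR}_0$ is one-dimensional, spanned by a trace $\operatorname{tr}$ with $\operatorname{tr}(1)=1$.*

For a word $a$ of degree $d$ and $0\le k\le d$, set
$$T^d_k(a)=k!\,(d-k)!\sum_{a'}\operatorname{tr}(a').$$
The sum is over the $\binom dk$ ways of replacing $k$ of the letters $\tau_i$ in $a$ by the corresponding $\sigma_i$ and deleting the other $d-k$. On words of other degrees set $T_k^d=0$. These are the traces of [PR]. There the deletions and then the replacements are made one at a time, summing over all choices, which accounts for the factorials. We check below that they are well defined.

**Theorem A** (Paris–Rabenda [PR, Theorem 4.7]). *For every $d\ge0$, the space $\mathrm{TR}_d$ has dimension $d+1$, and $T^d_0,\dots,T^d_d$ is a basis.*

### Previous proofs

The difficult part is the bound $\dim\mathrm{TR}_d\le d+1$. In [PR] it is proved using a spanning set, four lemmas of identities, and a reduction of syllable length in seven claims.

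Paris [P] translated the theorem into a computation of the HOMFLY-PT skein module of singular links. He introduced the test braids $w_{d,k}$ used below, gave a short proof of their independence, and asked for a simpler proof of the upper bound.

The simplest earlier proof I know is that of Paris and Wagner [PW]. They show that connected sum is well defined in the skein module. Two graphical computations then split off one singular point at a time as a connected summand. Their result is about links, and holds over quite general rings, including the Conway case, which is not treated here.

To deduce Theorem A from it, one must turn an arbitrary Markov trace into a link invariant satisfying the skein relation. This uses Birman's Alexander theorem [B] and Gemein's Markov theorem [G] for singular links, through the translation in [P, Theorem 2.6].

### What is new

Like [PW], we remove one singular point at a time. Here the removal is a single application of the identity
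$$\tau_i(\sigma_i+\sigma_j-p)=(\sigma_i+\sigma_j-p)\tau_j,$$
with $j$ chosen *beyond all the strands of the braid*. Under the trace, $\sigma_j$ on the left becomes the scalar $z$. On the right, the singular crossing has left the braid. This is the one-line computation (3) below.

That line replaces the syllable reduction of [PR]. Compared with [PW], the proof needs no links, diagrams or connected sums, and none of the singular Reidemeister, Alexander or Markov theorems.

The identity has antecedents in [PR]. For $|i-j|=1$ it is part of their Lemma 4.8. For $|i-j|\ge2$ it is equivalent to a relation in their Lemma 4.10, which has the square of the bracket in place of the bracket. They use these relations to shorten words. The direct proof of the identity and its use on spare strands are the new points; no lemma of [PR], [P] or [PW] is assumed.

Section 2 is the complete proof of Theorem A. Section 3 is a by-product and is not needed for it.

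## 2. Proof of Theorem A

### The exchange identity

Put $B_{ij}=\sigma_i+\sigma_j-p=\bar\sigma_i+\sigma_j=\sigma_i+\bar\sigma_j$.

**Lemma 1.** *For all $i,j\ge1$ we have $\tau_iB_{ij}=B_{ij}\tau_j$.*

*Proof.* The subspaces $M_{ij}=\{m:\tau_im=m\tau_j\}$ satisfy $M_{ij}M_{jk}\subseteq M_{ik}$. We must show that $B_{ij}\in M_{ij}$. The case $i=j$ is (R1). Reversing words preserves the relations, so we may assume $i<j$.

Let $j=i+1$. By (R2), both $\sigma_j\sigma_i$ and $\bar\sigma_j\bar\sigma_i=q^2(\sigma_i\sigma_j)^{-1}$ lie in $M_{ij}$. Their difference is $pB_{ij}$.

Let $j=i+2$, and write $1,2,3$ for $i,i+1,i+2$. By the first case, $M_{13}$ contains the two products
$$\begin{aligned}
B_{12}\cdot B_{23}&=\bar\sigma_1\sigma_2+\sigma_2\sigma_3+\bar\sigma_1\bar\sigma_3+q,\\
\sigma_3^{-1}\cdot B_{12}\cdot\sigma_3\sigma_2&=\bar\sigma_1\sigma_2+\sigma_2\sigma_3.
\end{aligned}$$
Their difference is $\bar\sigma_1B_{13}$. Since $\bar\sigma_1^{-1}\in M_{11}$, we get $B_{13}\in M_{13}$.

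Finally, for $j\ge i+2$, conjugation by $\sigma_j\sigma_{j+1}$ fixes $x_i$ and sends $x_j$ to $x_{j+1}$. So it turns the identity for $(i,j)$ into the identity for $(i,j+1)$. ∎

### Spare strands

Let $s:A\to A$ be the homomorphism $x_i\mapsto x_{i+2}$. For $T\in\mathrm{TR}_d$ with $d\ge1$, and for $r\in\{0,1\}$, define
$$D_rT(a)=T\big(\sigma_1^r\tau_1\,s(a)\big).\tag{1}$$

**Lemma 2.** *We have $D_rT\in\mathrm{TR}_{d-1}$, and*
$$D_rT(a)=T(a\,\sigma_{n+1}^r\tau_{n+1})\qquad(a\in A_n,\ n\ge0).\tag{2}$$

*Proof.* Property (M1) is inherited from $T$ because $\sigma_1^r\tau_1$ commutes with $s(A)$. Property (M2) is inherited because $\sigma_1^r\tau_1s(a)\in A_{n+2}$ for $a\in A_n$.

For (2), take the usual braid passing two strands across $n$ strands,
$$g=(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_{n+1}\sigma_n)=(\sigma_2\cdots\sigma_{n+1})(\sigma_1\cdots\sigma_n).$$
By (R1) and (R2), the first expression gives $gx_{n+1}g^{-1}=x_1$, and the second gives $gx_ig^{-1}=x_{i+2}$ for $i<n$. So the arguments of $T$ in (1) and (2) are conjugate. ∎

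### The upper bound

For $0\le k\le d$, let
$$w_{d,k}=(\sigma_1\sigma_3\cdots\sigma_{2k-1})(\tau_1\tau_3\cdots\tau_{2d-1})\in A_{2d},$$
where empty products equal $1$. We show by induction on $d$ that *a trace $T\in\mathrm{TR}_d$ vanishing on $w_{d,0},\dots,w_{d,d}$ is zero*. This gives $\dim\mathrm{TR}_d\le d+1$.

For $d=0$ this is Ocneanu's theorem. Let $d\ge1$. By (2) and (1) respectively,
$$D_0T(w_{d-1,k})=T(w_{d,k})=0,\qquad D_1T(w_{d-1,k})=T(w_{d,k+1})=0.$$
Hence $D_0T=D_1T=0$ by induction.

Given $a\in A$ and $i\ge1$, choose $n>i$ with $a\in A_n$, and put $j=n+1$. Applying (M2), Lemma 1 and (2) in turn, we get
$$T\big(a(\bar\sigma_i+z)\tau_i\big)=T(a\tau_iB_{ij})=T(aB_{ij}\tau_j)=D_0T(a\bar\sigma_i)+D_1T(a)=0.\tag{3}$$
The element $\bar\sigma_i+z$ is invertible, because
$$(\sigma_i-z)(\bar\sigma_i+z)=q+pz-z^2=:\Delta\ne0.$$
Since $a$ is arbitrary, $T(b\tau_i)=0$ for all $b\in A$ and all $i$. Every word of degree $d$ has a cyclic rotation ending in some $\tau_i$, so $T=0$.

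### The basis

Let $X,Y$ be central variables. The substitution $\sigma_i\mapsto\sigma_i$, $\tau_i\mapsto X\sigma_i+Y$ respects (R1)–(R3), so it defines a homomorphism $\rho:A\to H[X,Y]$. Extend $\operatorname{tr}$ coefficientwise and put $U=\operatorname{tr}\circ\rho$. Up to rescaling $X$, this is the universal trace of [PR].

The map $U$ satisfies (M1) and (M2) because $\operatorname{tr}$ does. Expanding a word $a$ of degree $d$ gives
$$U(a)=\sum_{l=0}^d\frac{X^lY^{d-l}}{l!\,(d-l)!}\,T^d_l(a).\tag{4}$$
So each $T^d_l$ is well defined and belongs to $\mathrm{TR}_d$.

The element $\rho(w_{d,k})$ is a product of $d$ commuting factors with distinct indices $i$. Of these, $k$ have the form $(pX+Y)\sigma_i+qX$, and the others have the form $X\sigma_i+Y$. Applying (M2) from the largest index down replaces each $\sigma_i$ by $z$. Thus
$$U(w_{d,k})=P^{d-k}Q^k,\qquad P=zX+Y,\quad Q=(pz+q)X+zY.$$

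The linear forms $P,Q$ have determinant $-\Delta\ne0$, so the $d+1$ polynomials $P^{d-k}Q^k$ are linearly independent. By (4), the square matrix $\big(T^d_l(w_{d,k})\big)_{k,l}$ is invertible. Hence $T^d_0,\dots,T^d_d$ are linearly independent, and by the upper bound they form a basis. This proves Theorem A. ∎

## 3. A by-product: the structure of the algebras

Paris and Rabenda left open the dimensions of the graded pieces of $A_n$ and the injectivity of $\iota_n$; see [PR, §3] and [P, Questions 2.3 and 2.4]. I know of no earlier solution. Lemma 1, whose proof is valid in $A_n$ for $i,j<n$, settles both questions.

We use the inclusion $H_n\subseteq H_{n+1}$ and two further standard facts about Hecke algebras [GP].

* We have $H_n=\bigoplus_{\lambda\vdash n}E_\lambda$ with $E_\lambda=\operatorname{End}_F(V_\lambda)$. The simple modules $V_\lambda$ have the same dimensions as those of the symmetric group $S_n$.
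* Let $L\subseteq H_n$ be generated by the $\sigma_i$ with $i\neq2$, and let $c=\sigma_2\sigma_1\sigma_3\sigma_2$. The double cosets of $S_2\times S_{n-2}$ give $H_n=L+L\sigma_2L+LcL$. Terms involving an index $\ge n$ are omitted.

**Theorem B.** *For $n\ge2$ there is an isomorphism of graded algebras $A_n\cong\bigoplus_{\lambda\vdash n}E_\lambda\otimes R_\lambda$, where*
$$R_\lambda=\begin{cases}
F[u]&\text{if }\dim V_\lambda=1,\\
F\langle u_+,u_-\rangle\ \text{(the free algebra)}&\text{if }\lambda=(2,1)\text{ or }(2,2),\\
F[u_+,u_-]&\text{otherwise,}
\end{cases}$$
*and the variables have degree one. Consequently the degree-$d$ part of $A_n$ has dimension*
$$\begin{cases}
2+2^{d+2}&\text{if }n=3,\\
2+18(d+1)+2^{d+2}&\text{if }n=4,\\
2+(n!-2)(d+1)&\text{if }n=2\text{ or }n\ge5.
\end{cases}$$
*The map $\iota_n$ is injective if and only if $n\ne4$.*

*Proof.* Let $e_i^+=(\sigma_i+1)/(q+1)$ and $e_i^-=1-e_i^+$. These are the spectral idempotents of $\sigma_i$ for the eigenvalues $q$ and $-1$.

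**Step 1: $\tau_1$ commutes with $e_1^+H_ne_1^+$ and with $e_1^-H_ne_1^-$.** Fix a sign and omit it from the idempotents. Since $e_iB_{ij}=\pm(q+1)e_ie_j$, Lemma 1 gives $e_ie_j\in M_{ij}$. Also $x_1c=cx_3$ by (R2). Therefore
$$e_1e_2e_1\in M_{12}M_{21}\subseteq M_{11},\qquad e_1ce_1=c\,e_3e_1\in M_{13}M_{31}\subseteq M_{11}.$$
The algebra $L$ commutes with $e_1$ and $\tau_1$, and $\sigma_2$ is a linear combination of $1$ and $e_2$. The claim now follows from the double coset decomposition.

**Step 2: the blocks.** By Step 1, $\tau_1=\tau_1e_1^++\tau_1e_1^-$ commutes with the centre of $H_n$. Since $H_n$ and $\tau_1$ generate $A_n$, the identity $1_\lambda$ of $E_\lambda$ is central in $A_n$. As $E_\lambda$ is a full matrix algebra, $1_\lambda A_n=E_\lambda\otimes C_\lambda$, where $C_\lambda$ is the centralizer of $E_\lambda$ in $1_\lambda A_n$.

The element $1_\lambda\tau_1e_1^\pm$ lies in $e_1^\pm E_\lambda e_1^\pm\otimes C_\lambda$ and commutes with the matrix algebra $e_1^\pm E_\lambda e_1^\pm$. So it equals $e_1^\pm\otimes u_\pm$ for some $u_\pm\in C_\lambda$ of degree one. Conjugating by braids gives
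$$1_\lambda\tau_i=e_i^+\otimes u_++e_i^-\otimes u_-\qquad(1\le i<n).\tag{5}$$
If $\dim V_\lambda=1$, one of the idempotents acts as zero, and we discard its variable. Otherwise both act nontrivially, since the $\sigma_i$ are conjugate and cannot all act as scalars. By (5), the retained variables generate $C_\lambda$.

**Step 3: the relations.** Take arbitrary elements $u_\pm$ of any $F$-algebra $R$. In $E_\lambda\otimes R$, the right sides of (5) satisfy all defining relations of $A_n$, except possibly $[\tau_i,\tau_j]=0$ for $|i-j|\ge2$. That commutator equals
$$(e_i^+-e_j^+)\otimes[u_+,u_-].$$
So $C_\lambda$ is free on the retained variables if $\sigma_i$ and $\sigma_j$ agree on $V_\lambda$ whenever $|i-j|\ge2$. Otherwise it has the single defining relation $[u_+,u_-]=0$.

If $\dim V_\lambda=1$, this gives $F[u]$. Suppose $\dim V_\lambda>1$.

* For $n=3$, the condition for freeness is vacuous, and $\lambda=(2,1)$.
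* For $n=4$, it says that $V_\lambda$ factors through $H_4\to H_3$, $\sigma_3\mapsto\sigma_1$. This means $\lambda=(2,2)$.
* For $n\ge5$, it would force all $\sigma_i$ to agree on $V_\lambda$, which is impossible.

Hence $C_\lambda\cong R_\lambda$. The dimension formulas follow from $\sum_\lambda(\dim V_\lambda)^2=n!$ and $\dim V_{(2,1)}=\dim V_{(2,2)}=2$.

**Step 4: injectivity.** Define $\rho_n:A_n\to H_n[X,Y]$ by the same substitution as $\rho$. On each block it sends $u_+\mapsto qX+Y$ and $u_-\mapsto Y-X$. So $\rho_n$ is injective exactly when $n\notin\{3,4\}$.

Since $\rho_{n+1}\iota_n=\rho_n$, the map $\iota_n$ is injective for those $n$, and $\ker\iota_4=\ker\rho_4\ne0$. Finally, $\iota_3$ has a left inverse, which fixes $x_1,x_2$ and sends $x_3$ to $x_1$. ∎
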